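\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\n}{\mathbf n}
\newcommand{\un}{\mathbf 1}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ccr}{c_{crit}}

\title{\bf The reflected Langevin process is not a function of its noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle driven by a white noise force bounces on a wall with elasticity coefficient $c\ge0$. Bertoin (for $c=0$) and Jacob (for $c>0$) proved that its equation of motion has a unique solution in law, even when the particle starts on the wall with zero velocity. We prove that this solution is not strong, whatever the value of $c$. For $c=0$ this answers a question of Bertoin. For $c>0$ we prove more: given the noise, the law of the position and velocity at a fixed time is singular, but has full Hausdorff dimension $2$. Both proofs follow two particles driven by almost the same noise.
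\end{abstract}

\noindent{\bf Key words.} Langevin process, second order reflection, strong solution, pathwise uniqueness, excursion measure, Hausdorff dimension.

\smallskip
\noindent{\bf A.M.S. classification.} 60H10, 60J50, 60J55.

\section{Introduction}

Let a particle move on the half-line under a white noise force. Away from the origin its velocity $V$ is a Brownian motion, and its position $X$ is a Langevin process. At the origin stands a wall: an impact at speed $j$ sends the particle back at speed $cj$, where $c\ge0$. The state $Z=(X,V)$ thus obeys
$$
(SOR)\qquad X_t=X_0+\int_0^tV_s\,\de s\ \ge0,\qquad V_t=V_0+B_t-(1+c)\sum_{0<s\le t}V_{s-}\un_{X_s=0},
$$
with $B$ a standard Brownian motion. These equations can be solved flight by flight until $Z$ reaches $(0,0)$. From that point, the deterministic version of the problem may have several solutions even for a smooth force; see Bressan \cite{Bressan} and Ballard \cite{Ballard}.

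With a white noise force, uniqueness holds in law. Bertoin \cite{Be1,Be2} proved it for $c=0$. Jacob proved it in \cite{J1} for $c\ge\ccr:=\exp(-\pi/\sqrt3)$, and in \cite{J2} for $0<c<\ccr$, the regime in which bounces accumulate in finite time. These results do not say whether the force determines the motion. Bertoin asks in \cite[Sections 2.2 and 4]{Be2} whether his solution is strong. To our knowledge the question has remained open for every $c$.

We show that the answer is negative for all $c\ge0$. More precisely, $(SOR)$ has a strong solution if and only if $c\ge\ccr$ and $Z_0\ne(0,0)$ (Theorem~\ref{T1}). Hence the non-uniqueness found by Bressan occurs for almost every Brownian force. For $c>0$ we also measure the randomness left once the force is known. Starting from $(0,0)$, the conditional law of $Z_t$ given $B$ is singular, yet it vanishes on every set of Hausdorff dimension less than $2$ (Theorem~\ref{T2}).

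The mechanism is the following. If two nearby particles reach the wall with a time lag $\delta$, the noise received in between separates their velocities by about $\sqrt\delta$. For $c>0$, every excursion from $(0,0)$ begins with infinitely many bounces, and this amplification is repeated without end. For $c=0$ an excursion contains no bounce, and the amplification competes with the dissipation at the wall. A quantitative inequality is then needed to decide between the two.

The closest result we know is that of Bass and Burdzy \cite{BB}. They disprove pathwise uniqueness for certain obliquely reflected Brownian motions in a quadrant, also by following the gap between two solutions. Testing a solution against small perturbations of its noise is an idea of Tsirelson, used by Warren \cite{Warren} for sticky Brownian motion. Conditional laws given the noise are the basic objects of Le Jan and Raimond \cite{LR}.

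The Preliminaries collect facts about one particle. Section~\ref{S3} proves two estimates on pairs of particles, one for $c>0$ and one for $c=0$. The theorems are stated and proved in Section~\ref{S4}.

\section{Preliminaries}

Let $D=(\R_+^*\times\R)\cup(\{0\}\times\R_+^*)$ and $\|(x,v)\|=x^{1/3}+|v|$. We write $\chi_a$ for a gamma variable with parameter $a$, and $C$ for constants that may change from line to line. A solution of $(SOR)$ is c\`adl\`ag and adapted to a filtration $(\F_t)$ in which $B$ is a Brownian motion. It is \emph{strong} if it is adapted to the completed filtration of $B$. We set $A=V-V_0-B$, a nondecreasing pure jump process. \emph{Scaling} refers to the invariance under $(t,x,v)\mapsto(\lambda^2t,\lambda^3x,\lambda v)$.

A \emph{bounce} is a time $r$ with $X_r=0<V_r$. Its \emph{flight} runs from $r$ to the next zero of $X$. We use the following results of \cite{Be1,Be2,J1,J2}.

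\begin{enumerate}
\item[(a)] From $(0,0)$ a solution exists, and the law of $(Z,B)$ is unique. It is therefore invariant under scaling, and regenerates at every stopping time at which $Z=(0,0)$. Moreover $X$ spends no time at $0$.
\item[(b)] From a point of $D$, the solution is determined pathwise until it hits $(0,0)$. This hitting time is a.s.\ finite if $c<\ccr$ and a.s.\ infinite otherwise. For $c\ge\ccr$, the solution started from $(0,0)$ never returns there.
\item[(c)] For $c>0$, every excursion away from $(0,0)$ starts with an accumulation of bounces. So every time with $Z_t\ne(0,0)$ lies in the flight of a bounce, and every bounce $r$ has an infinite sequence of consecutive predecessors $r=r_0>r_1>\cdots$.
\end{enumerate}

Under $\Prob_z$ the particle starts from $z\in D$. Let $\zeta$ be the first positive time at which it hits the wall, and $j=|V_{\zeta-}|$, which is a.s.\ positive. By McKean's formula (\cite{McKean}; see also \cite[Section 2]{J2}), under $\Prob_{0,u}$ the pair $(\zeta,j)$ has a density, the tail of $\zeta$ is of order $t^{-1/4}$, and
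\begin{equation}\label{mp}
\E_{0,u}[j^p]=m_pu^p,\qquad m_p=\frac1{2\cos(\pi(1+p)/3)},\qquad 0<p<\tfrac12 .
\end{equation}
The time $\zeta$ increases with both initial coordinates. From $(0,1)$ the particle can exceed $(1,1)$ before time $\zeta$. With scaling, this gives
\begin{equation}\label{zq}
\E_z[\zeta^q]\le C\|z\|^{2q},\qquad 0<q<\tfrac14 .
\end{equation}

\begin{lemma}\label{Ldens}
For every $z\in D$, the pair $(\zeta,j)$ has a density bounded by $(s,j)\mapsto \sqrt3\,j/(\pi s^2)$. This remains true if a continuous deterministic function is added to $B$.
\end{lemma}

\begin{proof}
Let $(X,V)$ move without the wall. At time $s$ it is Gaussian, with density at most $\sqrt3/(\pi s^2)$. For $\phi\ge0$ continuous with compact support in $(0,\infty)^2$,
$$\phi(\zeta,j)\le\liminf_{h\to0}\frac1h\int_0^\infty\phi(s,-V_s)|V_s|\un_{0<X_s<h}\,\de s .$$
Apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{Lback}
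Let $c>0$ and $Z_0=(0,0)$. Almost surely, every bounce $r$ satisfies $V_{r_i}\ge e^{-i^2}$ for all large $i$.
\end{lemma}

\begin{proof}
By \eqref{mp} we can fix $p<1/2$ with $c^pm_p\ge2$. Let $h(z)=\E_z[j^p]$ and $h(0,0)=0$. The Burkholder--Davis--Gundy inequality and \eqref{zq} give $h(z)\le C\|z\|^p$. Along a flight, $h(Z)$ is a martingale with terminal value $j^p$. At the next bounce it jumps up by at least $j^p$.

Let $S=N\wedge\inf\{t:\|Z_t\|\ge N\}$, so that $h(Z)$ is bounded on $[0,S]$. Apply optional stopping on the successive intervals that begin when $\|Z\|\ge\eta$ and end when $Z=(0,0)$. The increments of $h(Z)$ on these intervals, stopped at $S$, add up to at most $h(Z_S)$. Letting $\eta\to0$, we get $\E\sum_{r\le S}V_r^p<\infty$, the sum being over bounces.

Now take $p<p'<1/2$, and let $r^{i}$ be the $i$-th bounce after $r$. By \eqref{mp},
$$\E\sum_{i\ge1}\sum_{r\le S}\un_{V_r<e^{-i^2}}V_{r^i}^{p'}\le\sum_{i\ge1}(c^{p'}m_{p'})^ie^{-(p'-p)i^2}\;\E\sum_{r\le S}V_r^p<\infty .$$
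A bounce before $S$ that violated the claim would contribute the same positive term infinitely often. Let $N\to\infty$.
\end{proof}

In the rest of this section $c=0$ and $Z_0=(0,0)$. Let $\n$ be the It\^o measure of the excursions of $Z$ away from $(0,0)$, and $L$ the corresponding local time. By \cite[Section 5]{J0}, we may normalize $\n$ as the limit, when $u\to0$, of $u^{-1/2}$ times the law of the flight from $(0,u)$. The limit holds for bounded continuous functionals vanishing near the zero path. The duration $s$ and the final speed $j$ of the excursion then have the measure
$$\Pi(\de s,\de j)=6\sqrt2\,\pi^{-3/2}s^{-5/2}j^{3/2}e^{-2j^2/s}\,\de s\,\de j .$$
Equivalently,
\begin{equation}\label{Pi}
j\text{ has measure }\tfrac3{2\pi}j^{-3/2}\de j,\qquad s=2j^2/\chi_{3/2},\qquad\chi_{3/2}\text{ independent of }j .
\end{equation}

We need the harmonic function of Groeneboom, Jongbloed and Wellner \cite{GJW}. With $U$ Tricomi's function and $\omega=2|v|^3/(9x)$, we normalize it as
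$$
H(x,v)=\begin{cases}(9x/2)^{1/6}\,U(-\frac16,\frac23,\omega)&\text{if }v>0,\\[2pt]
h_0\,x^{1/6}\,\E\big[(1-\omega/\chi_{1/3})_+^{1/6}\big]&\text{if }v\le0,\end{cases}
$$
where $h_0=(9/2)^{1/6}\Gamma(\frac13)/\Gamma(\frac16)=0.61839\ldots$ It is positive on $D$ and solves $v\partial_xH+\frac12\partial_v^2H=0$. It extends continuously by $H(0,v)=\sqrt{v_+}$, and $H(\lambda^3x,\lambda v)=\sqrt\lambda\,H(x,v)$. Differentiation gives $0\le\partial_xH\le Cx^{-5/6}$ and $0\le\partial_vH\le C|v|^{-1/2}$. Hence
\begin{equation}\label{Hol}
|H(x,v)-H(x',v')|\le C\big(|x-x'|^{1/6}+|v-v'|^{1/2}\big).
\end{equation}

\begin{lemma}\label{Lmart}
The process $H(Z)-L$ is a continuous martingale.
\end{lemma}

\begin{proof}
The process $H(Z)$ is continuous, and is a local martingale during each excursion. The flight from $(0,u)$ reaches $H=R>\sqrt u$ with probability $\sqrt u/R$, so $\n(\sup H\ge R)=1/R$. Let $n_\eps(t)$ count the excursions that have reached $H=\eps$ by time $t$. Then $H(Z)-\eps n_\eps$ stays within $\eps$ of a continuous local martingale, and $\eps n_\eps\to L$ locally uniformly in probability. So $H(Z)-L$ is a local martingale. It is a true one because $|V_t|\le2\sup_{s\le t}|B_s|$.
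\end{proof}

Set $\tau_a=\inf\{t:A_t>a\}$ and
$$\kappa=\frac{2^{1/4}\sqrt\pi}{3\,\Gamma(5/4)}=0.77515\ldots,\qquad\bar\alpha=\frac{3\,\Gamma(1/4)}{16\sqrt2\,\Gamma(7/4)}=0.52302\ldots$$
For $d\ge0$, let $\theta(d)$ be the positive solution of $\bar\alpha\,\theta^6+d\,\theta^4=1$.

\begin{lemma}\label{Lpot}
We have $\E L_{\tau_a}=\frac23\sqrt a$ and $\E L_t=\kappa t^{1/4}$. Moreover, for $d\ge0$,
\begin{equation}\label{Jensen}
\E\int_0^\infty\un\Big\{d\cdot t+\int_0^tA_s\,\de s<1\Big\}\,\de L_t\ \ge\ \kappa\,\theta(d).
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the inverse of $L$. The subordinator $(T,A\circ T)$ has no drift and has L\'evy measure $\Pi$. By \eqref{Pi}, the expectation of $e^{-\lambda s}$ given $j$ is $(1+\sqrt{8\lambda}\,j)e^{-\sqrt{8\lambda}\,j}$. Therefore
$$\Psi(\lambda):=\Pi[1-e^{-\lambda s}]=\frac3{\sqrt\pi}\Big(\frac\lambda2\Big)^{1/4},\qquad\Pi[se^{-\lambda s}]=\frac{\Psi(\lambda)}{4\lambda},\qquad\Pi[je^{-\lambda s}]=\frac{3\Psi(\lambda)}{2\sqrt{8\lambda}} .$$
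Also $\Pi[1-e^{-qj}]=3\sqrt{q/\pi}$. The first two claims follow by Laplace inversion.

Let $I_l=\int_0^{T_l}A_s\,\de s$. It is the sum of $j\,s'$ over the pairs of jumps $(s,j)$, $(s',j')$ that occur in this order before $l$. By scaling, the measure $\int_0^\infty\Prob\big((T_l,I_lT_l^{-3/2})\in\cdot\,\big)\de l$ is the product of $\kappa\,\de(t^{1/4})$ and the law of some positive variable $\alpha$. The Mecke formula gives
$$\frac\kappa4\,\Gamma(\tfrac74)\lambda^{-7/4}\,\E\alpha=\int_0^\infty\E[I_le^{-\lambda T_l}]\,\de l=\frac{\Pi[je^{-\lambda s}]\,\Pi[se^{-\lambda s}]}{\Psi(\lambda)^3},$$
whence $\E\alpha=\bar\alpha$. The left side of \eqref{Jensen} equals $\kappa\,\E y$, where $y$ solves $\alpha=y^{-6}-d\,y^{-2}$. This function of $y$ is convex and decreasing where it is positive. So $y$ is a convex function of $\alpha$, and Jensen's inequality concludes.
\end{proof}

\section{Two particles driven by the same noise}\label{S3}

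\subsection{An energy estimate for $c>0$}\label{S31}

Fix $a\in(3/2,2)$, a number $\gamma\in(1-1/a,1/2)$ and an integer $N\ge1$. Then
$$b:=\max\{a-\gamma/2,\ (a-1)/\gamma\}<a .$$
Put $\eta_m=e^{-m^2}$. A bounce $r$ is \emph{$m$-good} if
\begin{itemize}
\item $r\le N$, $A_r\le N$, and $|B_t-B_s|\le N|t-s|^\gamma$ for all $s,t\le r$;
\item $V_{r_i}\ge\eta_{m+i}$ for all $i\ge0$.
\end{itemize}
There are at most $N/\eta_m$ such bounces, and the predecessor of an $m$-good bounce is $(m+1)$-good. By Lemma~\ref{Lback}, every bounce is $m$-good for $N$ and $m$ large enough. We attach to $r$ the affine function $\ell_r(t)=\int_0^rA_s\,\de s+A_r(t-r)$. During the flight of $r$,
\begin{equation}\label{line}
X_t=\int_0^tB_s\,\de s+\ell_r(t).
\end{equation}

Let $0<\eps\le1$ and $B'_t=B_t+\eps(t\wedge N)$. Let $Z$ and $Z'$ start from $(0,0)$ and solve $(SOR)$ with forcing $B$ and $B'$ respectively. Both are adapted to one filtration in which $B$ is a Brownian motion. Primed objects refer to $(Z',B')$. For bounces $r$ of $Z$ and $r'$ of $Z'$, set
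$$G_{r,r'}(t)=\ell'_{r'}(t)-\ell_r(t)+\eps t^2/2 .$$
This polynomial equals $X'_t-X_t$ at the times $t\le N$ common to both flights. For a quadratic polynomial write $|G|=|G(0)|+|\dot G(0)|+|\ddot G(0)|$.

\begin{proposition}\label{P1}
For each $m\ge1$, the quantity $\mathcal E_m:=\E\sum_{r,r'\ m\text{-good}}|G_{r,r'}|^{-a}$ is bounded by a constant that does not depend on $\eps$.
\end{proposition}

The proof rests on the effect of one bounce. Let $\eta=\eta_{m+1}$. We write $u\lesssim w$ for $u\le C\eta^{-C}w$, where $C$ depends only on $c,a,\gamma,N$.

\begin{lemma}\label{Lstep}
Let the stopping times $r,r'$ be bounces of $Z,Z'$, and let $T,T'$ be the following bounces. If $\mathcal G$ is the event that $T$ and $T'$ are $m$-good, then
$$\E\big[|G_{T,T'}|^{-a}\un_{\mathcal G}\,\big|\,\F_{r\vee r'}\big]\lesssim|G_{r,r'}|^{-b}.$$
\end{lemma}

\begin{proof}
Write $G=G_{r,r'}$, $G_+=G_{T,T'}$, and $j,j'$ for the impact speeds at $T,T'$. Then
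\begin{equation}\label{Gplus}
G_+(t)=G(t)+(1+c)\big[j'(t-T')-j(t-T)\big].
\end{equation}
The argument is symmetric in the two particles, so we treat the case $s:=T'-T\ge0$.

On $\mathcal G$, all speeds and the norms $|G|,|G_+|$ are bounded by $C$, and $j,j'\gtrsim1$. Both flights start with speed at least $\eta$, so by the H\"older bound they last at least $(\eta/N)^{1/\gamma}$. We can thus fix a deterministic $s_0\gtrsim1$ such that, on $\mathcal G$, both flights last more than $2s_0$ and $Ns_0^\gamma\le\frac12(1\wedge c)(j\wedge j')$.

\emph{The case $s\ge s_0$.} Here $T'\ge(T\vee r')+s_0$. Given $\F_{T\vee r'}$, Lemma~\ref{Ldens} bounds the density of $(T',j')$ on this event by $Cj'/s_0^2$. So the bounded vector $(j'T',j')$ has density $\lesssim1$. Since $a<2$, formula \eqref{Gplus} shows that this case contributes $\lesssim1\lesssim|G|^{-b}$.

\emph{The case $s<s_0$.} Here $T\ge(r\vee r')+s_0$. Given $\F_{r\vee r'}$, the time $T$ therefore has density $\lesssim1$ on this event. In particular $z:=G(T)=X'_T$ is a.s.\ positive. Put $d=\dot G(T)=V'_T+j$. On $[T,T')$ we have $|V'+j'|\le Ns^\gamma$, so
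\begin{equation}\label{near}
|z-j's|\le Ns^{1+\gamma},\qquad|d-j+j'|\le Ns^\gamma .
\end{equation}
In particular $j's/2\le z\le2j's$. Inserting \eqref{near} in \eqref{Gplus} gives
$$|G_+(T)|\ge cj's/2,\qquad|\dot G_+(T)+cd|\le(1+c)Ns^\gamma .$$
Hence, for $\delta\le C$, the inequality $|G_+|\le\delta$ forces
\begin{equation}\label{forces}
\eps\le\delta,\qquad z\le\Lambda\delta,\qquad|G|\lesssim\delta^\gamma,
\end{equation}
for some deterministic $1\le\Lambda\lesssim1$.

Now condition on $\F_T$. If $|G_+|\le\delta$, then \eqref{Gplus} confines $j'$ to an interval of length $\lesssim\delta$. For each $j'$, \eqref{near} confines $s$ to an interval of length $\lesssim z^{1+\gamma}$. On that region the density of $(s,j')$ is $\lesssim z^{-2}$, by Lemma~\ref{Ldens}. The conditional probability is thus $\lesssim\delta z^{\gamma-1}$. Integrating over $T$, we get
$$P(\delta):=\Prob\big(\mathcal G,\ 0\le s<s_0,\ |G_+|\le\delta\,\big|\,\F_{r\vee r'}\big)\lesssim\int_0^N\big(1\wedge\delta|G(t)|^{\gamma-1}\big)\un_{|G(t)|\le\Lambda\delta}\,\de t .$$

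We bound this integral in two ways. First, $1\wedge u\le\sqrt u$, and $\int_0^N|G(t)|^{-k}\de t\le C|G|^{-k}$ for quadratic polynomials when $k<1/2$. So
$$P(\delta)\lesssim\delta^{1/2}|G|^{(\gamma-1)/2}.$$
Second, suppose $\eps\le\delta\le|G|/(C\Lambda)$ with $C$ large. Then $|\dot G(t)|\ge|G|/C$ on the domain of integration, and $G$ takes each value at most twice. A change of variables gives
$$P(\delta)\lesssim\delta^{1+\gamma}/|G|.$$
Sum $\delta^{-a}P(\delta)$ over dyadic $\delta$. By the first bound, the terms with $\delta>|G|/(C\Lambda)$ contribute $\lesssim|G|^{\gamma/2-a}$. By \eqref{forces}, the other terms vanish unless $\delta\gtrsim|G|^{1/\gamma}$. As $a>1+\gamma$, the second bound shows that they contribute $\lesssim|G|^{-(a-1)/\gamma}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
The bounces are exhausted by countably many stopping times. Let $\vartheta=b/a<1$. Lemma~\ref{Lstep} and H\"older's inequality give
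$$\mathcal E_m\lesssim\E\sum_{r,r'\ (m+1)\text{-good}}|G_{r,r'}|^{-b}\le(N/\eta_{m+1})^{2(1-\vartheta)}\mathcal E_{m+1}^{\vartheta}.$$
Thus $\ln\mathcal E_m\le C(m+1)^2+\vartheta\ln\mathcal E_{m+1}$ for every $m$. Since $|G_{r,r'}|\ge\eps$, we also have $\mathcal E_n\le\eps^{-a}N^2e^{2n^2}$, so $\limsup_n\vartheta^n\ln\mathcal E_n\le0$. Iteration yields $\ln\mathcal E_m\le C\sum_{i\ge0}\vartheta^i(m+i+1)^2$.
\end{proof}

\subsection{A subharmonic function for $c=0$}

Let $c=0$, and let $Z$ start from $(0,0)$. Let $Z^*=(X^*,V^*)$ be a second particle, started from $\xi=(x,v)\in D$ and driven by the same $B$, up to its hitting time $\zeta$ of the wall. At that time $Z^*$ falls to $(0,0)$ and the two particles exchange roles. This leads to the kernel
$$Q\phi(\xi)=\E[\phi(Z_\zeta)].$$
Before time $\zeta$ we have $V^*-V=v-A$. Define
$$g(x,v)=\tfrac25\min\big\{|v|^{1/2},\,(11x/|v|)^{1/4}\big\}\,\un_{v<0},\qquad f=H+g .$$
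The function $g$ is nondecreasing in $x$. The function $f$ scales like $H$, is continuous on $\R_+\times\R$, is positive on $D$, and vanishes on $\{0\}\times\R_-$. In particular $t\mapsto f(Z_t)$ is continuous.

\begin{proposition}\label{P2}
We have $Qf>f$ on $D$.
\end{proposition}

We begin with two explicit inequalities. All decimal bounds are rounded in the safe direction.

For $j>0$ and $y\ge0$, run a Brownian motion from $j$ until it hits $0$ or its integral reaches $y$. Let $J$ be its final value. If a particle starts from $(y,-j)$, then $J$ is its impact speed when it falls to the wall without its velocity vanishing, and $J=0$ otherwise. For $w>0$, set
$$\varrho(w,y)=\int\Pi(\de s,\de j)\,\E\big[g\big((ws-y)_+,\,w-J\big)\big].$$

\begin{lemma}\label{Lrho}
We have $\varrho(w,y)\ge\min\{1,(8w^3/y)^{1/8}\}$. In particular $\varrho(w,0)\ge1$.
\end{lemma}

\begin{proof}
Both sides are unchanged by $(w,y)\mapsto(\lambda w,\lambda^3y)$. We may thus assume either $w=1$ and $y\le8$, or $w<1$ and $y=8w$. In both cases the right side is $w^{1/4}$, and
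$$g\big((ws-y)_+,w-J\big)\ge\tfrac25w^{1/4}\phi,\qquad\phi:=\min\Big\{(J-1)_+^{1/2},\Big(\frac{11(s-8)_+}J\Big)^{1/4}\Big\},$$
with $\phi=0$ if $J=0$. We must show that $\frac25\int\E\phi\,\de\Pi\ge1$.

For a Brownian motion $\beta$, the process $\beta^3-3\int\beta$ is a martingale. Hence $\E J^3\le j^3+3y$, and uniform integrability gives $\E J=j$. Put $\Delta=J-j$. Since $J^3-j^3-3j^2\Delta=\Delta^2(J+2j)$ and $y\le8$,
$$\E\Delta^2\le12/j,\qquad\E\Delta_+=\E\Delta_-\le\sqrt{3/j}.$$
For $u\ge0$ we have
$$(1-u)_+^{1/2}\ge1-\tfrac u2-\tfrac{u^2}2,\qquad(1-u)_+^{1/4}\ge1-\tfrac u4-\tfrac{3u^2}4,\qquad(1+u)^{-1/4}\ge1-\tfrac u4 .$$
Apply these to $u_1=(1+\Delta_-)/j$, $u_2=8/s$ and $u_3=\Delta_+/j$ respectively. With $\phi_0=\min\{j^{1/2},(11s/j)^{1/4}\}$, we obtain
$$\phi\ge\phi_0-j^{1/2}e,\qquad e=\frac{u_1}2+\frac{u_1^2}2+\frac{u_2}4+\frac{3u_2^2}4+\frac{u_3}4 .$$

We use \eqref{Pi} and keep only $j\ge4$. As $u_2=4\chi_{3/2}/j^2$, the mean of $e$ given $j$ is at most
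$$\bar e(j)=\frac1{2j}+\frac{3\sqrt3}{4j^{3/2}}+\frac2{j^2}+\frac{\sqrt3}{j^{5/2}}+\frac6{j^3}+\frac{45}{j^4},$$
and
$$\int_4^\infty\bar e(j)\frac{\de j}j=\frac18+\frac{\sqrt3}{16}+\frac1{16}+\frac{\sqrt3}{80}+\frac1{32}+\frac{45}{1024}<0.393 .$$
Next, $\phi_0=\min\{j^{1/2},(j_1j)^{1/4}\}$ with $j_1=22/\chi_{3/2}$. The integral $\int_4^\infty\phi_0\,j^{-3/2}\de j$ equals $4+\ln(j_1/4)$ if $j_1\ge4$, and equals $4(j_1/4)^{1/4}\ge4+\ln(j_1/4)$ otherwise. Since $\E\ln\chi_{3/2}=\Gamma'(\frac32)/\Gamma(\frac32)<0.0365$, its mean exceeds $5.668$. Finally $\frac25\cdot\frac3{2\pi}(5.668-0.393)>1.007$.
\end{proof}

Let $W$ be a random variable with $\Prob(W\le w)=(2w)^{3/8}$ for $0\le w\le1/2$.

\begin{lemma}\label{Lnum}
For every $d\ge0$, we have $\kappa\,\theta(d)-\frac23\E\sqrt{(W-d)_+}>f(1,-d)$.
\end{lemma}

\begin{proof}
The definition of $H$ gives
$$H(1,-d)\le\bar H(d):=h_0\,\Prob(\chi_{1/3}>2d^3/9)=h_0-h_1\int_0^de^{-2r^3/9}\de r,$$
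where $h_1=h_0(2/9)^{1/3}/\Gamma(4/3)=0.41945\ldots$ The function $\bar H$ is convex, and
\begin{equation}\label{Hbar}
\bar H(d)\le0.6184-0.4194\,d+0.0234\,d^4 .
\end{equation}
The function $\theta$ is the inverse of $\theta\mapsto\theta^{-4}-\bar\alpha\theta^2$, which is convex and decreasing where it is nonnegative. So $\theta$ is convex, with derivative $-1/(4\theta^{-5}+2\bar\alpha\theta)$. Its tangent at $0$ gives $\kappa\theta(d)\ge0.8635-0.2218\,d$. Hence
\begin{equation}\label{poly}
\kappa\theta(d)-\bar H(d)\ge0.2451+0.1976\,d-0.0234\,d^4 .
\end{equation}
Let $d_1=11^{1/3}$. Then $g(1,-d)$ equals $\frac25\sqrt d$ for $d\le d_1$, and $\frac25(11/d)^{1/4}$ for $d\ge d_1$. The term involving $W$ vanishes for $d\ge1/2$.

\emph{The range $d\le1/2$.} Let $k=(\frac49+\frac4{25})^{1/2}$. By the Cauchy--Schwarz inequality,
$$\tfrac23\sqrt{(W-d)_+}+\tfrac25\sqrt d\le\max\big\{k\sqrt W,\tfrac25\sqrt d\big\}.$$
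The mean of the right side is
$$\frac{3k}{7\sqrt2}+\frac8{35}\Big(\frac9{17}\Big)^{3/8}d^{7/8}\le0.2357+0.1801\,d^{7/8}\le0.2424+0.1875\,d,$$
where we bounded $d^{7/8}$ by its tangent at $1/4$. This is less than the right side of \eqref{poly}.

\emph{The range $1/2\le d\le1$.} Here $\frac25\sqrt d\le0.2+0.2\,d$, which is again less than the right side of \eqref{poly}.

\emph{The range $1\le d\le d_1$.} The function $\psi(d)=\kappa\theta(d)-\frac25\sqrt d$ is convex. Substitution shows that $0.7912<\theta(d_1)<0.7913$, whence $\psi(d_1)>0.0167$ and $\psi'(d_1)<-0.19$. Thus $\psi(d)\ge0.0167+0.19\,(d_1-d)$. As $\bar H$ is convex, it suffices to compare it with this affine function at the two endpoints. At $d=1$, \eqref{Hbar} gives $\bar H(1)\le0.2224<0.249$. At $d=d_1$, use
\begin{equation}\label{tail}
\bar H(d)\le h_0\,\omega^{-2/3}e^{-\omega}/\Gamma(1/3),\qquad\omega=2d^3/9 .
\end{equation}
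The right side is less than $0.0111$ for $\omega=22/9$.

\emph{The range $d\ge d_1$.} Multiply the claim by $d^{1/4}$. The quantity $d^{1/4}\theta(d)=(1-\bar\alpha\theta(d)^6)^{1/4}$ increases. The product of $d^{1/4}$ and the right side of \eqref{tail} decreases, and $d^{1/4}g(1,-d)$ is constant. So the inequality at $d_1$ propagates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
Let $a\ge0$ and $S=\zeta\wedge\tau_a$. On $[0,S]$ the process $H(Z)-L-H(Z^*)$ is a local martingale. By \eqref{Hol} it is dominated by $C(1+\zeta^{1/6})+L_{\tau_a}$, which is integrable. Therefore
\begin{equation}\label{OS}
\E\big[H(Z_S)-H(Z^*_S)\big]=\E L_S-H(\xi).
\end{equation}
In the first two steps $v\le0$. By scaling we take $\xi=(1,-d)$.

\emph{Step 1: the term $H$.} Since $Z_{\tau_a}=(0,0)$, the left side of \eqref{OS} is at most $QH(\xi)$. Moreover $t<\zeta$ as long as $X^*_t-X_t=1-d\cdot t-\int_0^tA_s\,\de s$ is positive. Letting $a\to\infty$ and using \eqref{Jensen}, we get
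\begin{equation}\label{QH}
QH(\xi)\ge\kappa\,\theta(d)-H(\xi).
\end{equation}

\emph{Step 2: the term $g$.} Set $\hat Z_t=(X^*_t-\min_{s\le t}X^*_s,\,V^*_t)$. By Bertoin's construction \cite[Theorem 1]{Be1}, deleting the time during which $X^*$ is at its minimum turns $\hat Z$ into a process with the law of $Z$. So the excursions of $X^*$ above its minimum have intensity $\n$ with respect to a local time $\hat L$. As in Lemma~\ref{Lmart}, $H(\hat Z)-\hat L$ is a local martingale.

By \eqref{Hol}, the difference $H(Z^*)-H(\hat Z)$ is bounded on $[0,\zeta]$. It starts from $H(\xi)$ and ends at $0$. Hence
\begin{equation}\label{L1}
\E\hat L_\zeta=H(\xi).
\end{equation}
The velocity gap $w_t=V_t-V^*_t=d+A_t$ is nonnegative, so $X-X^*$ is nondecreasing. It follows that $X_t\ge X^*_t-\min_{s\le t}X^*_s$, and thus $H(\hat Z)\le H(Z)$. Taking expectations at localizing times, we obtain
\begin{equation}\label{L2}
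\E\hat L_{\zeta\wedge\tau_a}\le\E L_{\tau_a}=\tfrac23\sqrt a .
\end{equation}

Consider an excursion of $X^*$ above its minimum that starts at a time $u<\zeta$. Let $y=X^*_u\le1$ be its initial height, $s$ its duration and $j$ its final speed. Suppose $w_us>y$. During the excursion $X$ stays positive, because $X_u\ge0$ and $V\ge V^*$. At its end $X-X^*\ge w_us-y>0$, so $X$ stays positive until time $\zeta$. Thus $A$ is constant on $[u,\zeta]$.

Suppose in addition that $V^*$ stays negative from the end of the excursion until time $\zeta$, and let $J$ be the impact speed of $Z^*$. Then $X_\zeta\ge w_us-y$ and $V_\zeta=w_u-J$. At most one excursion has this additional property, since each excursion starts with $V^*=0$. The Markov property at the end of the excursion and the compensation formula give
$$Qg(\xi)\ge\E\int_0^\zeta\varrho(w_u,X^*_u)\,\de\hat L_u\ge\E\int_0^\zeta\big(1\wedge(2w_u)^{3/8}\big)\,\de\hat L_u ,$$
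the second inequality being Lemma~\ref{Lrho}. The last integrand is $1-\Prob(W>w)$ evaluated at $w=d+A_u$. So \eqref{L1} and \eqref{L2} yield
\begin{equation}\label{Qg}
Qg(\xi)\ge H(\xi)-\tfrac23\E\sqrt{(W-d)_+}.
\end{equation}
Add \eqref{QH} and \eqref{Qg}. By Lemma~\ref{Lnum}, $Qf(\xi)>f(\xi)$.

\emph{Step 3: the case $v>0$.} Before $\tau_v$ the gap $X^*-X$ is nondecreasing, so $\tau_v<\zeta$. At time $\tau_v$, the particle $Z$ is at $(0,0)$ and $V^*\le0$. By regeneration and the previous steps,
$$Qf(\xi)=\E\,Qf(Z^*_{\tau_v}),\qquad Qf(Z^*_{\tau_v})>f(Z^*_{\tau_v}).$$
Identity \eqref{OS} with $a=v$ reads $\E H(Z^*_{\tau_v})=H(\xi)-\frac23\sqrt v$.

Take an excursion of $Z$ that starts at $u<\tau_v$, and let $w=v-A_u$. At its end, $X^*\ge ws$ and $V^*=w-j$. If $j>w$, this end is the time $\tau_v$. The compensation formula and Lemma~\ref{Lrho} give
$$\E g(Z^*_{\tau_v})\ge\E\int_0^{\tau_v}\varrho(v-A_u,0)\,\de L_u\ge\tfrac23\sqrt v .$$
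Hence $\E f(Z^*_{\tau_v})\ge H(\xi)=f(\xi)$, and the proof is complete.
\end{proof}

We will use Proposition~\ref{P2} in the following truncated form.

\begin{lemma}\label{Lunif}
There exist $M,\lambda>1$, $q\in(0,1/4)$ and $C$ such that, for all $\xi\in D$,
$$\E\big[\big(f(Z_\zeta)\wedge Mf(\xi)\big)^{4q}\big]\ge\lambda f(\xi)^{4q},\qquad\E[\zeta^q]\le Cf(\xi)^{4q}.$$
\end{lemma}

\begin{proof}
By scaling we may restrict $\xi$ to the curve $\{f=1\}$. This curve is compact except for one end, along which $v\to-\infty$ and $x/|v|\to t_*:=(5/2)^4/11$. Compactify it by adding one point.

Since $Z^*$ hits the wall with nonzero speed, $\zeta$ is a.s.\ continuous at each $\xi$. Also $\zeta\to t_*$ at the added point. So $Q(f\wedge M)$ extends continuously to the compactified curve. It increases as $M\to\infty$ to a limit that exceeds $1$ everywhere. Indeed, at points of $D$ this is Proposition~\ref{P2}. At the added point the limit is
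$$\E f(Z_{t_*})\ge\E H(Z_{t_*})=\kappa t_*^{1/4}>1.06 .$$
By compactness, $\inf Q(f\wedge M)>1$ for some $M>1$. Now $(f\wedge M)^{4q}\ge M^{4q-1}(f\wedge M)$, which gives the first claim for $q$ close to $1/4$.

On the curve, $v\le1$ and $x\le C(1+|v|)$. So there is $t_0$ such that $x+vt\le C(1+t)$ for all $t\ge t_0$. Hence $\zeta$ is at most the first time $t\ge t_0$ at which $\int_0^tB_s\,\de s+C(1+t)\le0$. This time has a finite moment of order $q$, by \eqref{zq} and the Markov property at $t_0$.
\end{proof}

\section{The solution given the noise}\label{S4}

\subsection{Strong solutions and conditional laws}

We can now state the two theorems.

\begin{theorem}\label{T1}
Let $c\ge0$ and $z\in D\cup\{(0,0)\}$. Equations $(SOR)$ with $Z_0=z$ have a strong solution if and only if $c\ge\ccr$ and $z\ne(0,0)$. In all other cases pathwise uniqueness fails. In particular, for no $c\ge0$ is the solution started from $(0,0)$ a function of $B$.
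\end{theorem}

\begin{theorem}\label{T2}
Let $c>0$ and $Z_0=(0,0)$. Let $\mu_t$ be the conditional law of $Z_t$ given $B$.

$\bullet$ Almost surely, for every $t>0$, the measure $\mu_t$ vanishes on all Borel subsets of $D$ of Hausdorff dimension less than $2$.

$\bullet$ For each $t>0$, almost surely, $\mu_t$ is carried by $D$ and is singular with respect to Lebesgue measure.
\end{theorem}

The dimension in Theorem~\ref{T2} is that of the whole state space, and the second point shows that it cannot be upgraded to absolute continuity. For $c=0$ we prove that the conditional law of the path is not a Dirac mass, but we do not determine its dimension.

Let $K(B,\cdot)$ be the conditional law of the path $Z$ given $B$, when $Z_0=(0,0)$. As $B$ is an $(\F_t)$-Brownian motion, the restriction of $K(B,\cdot)$ to $[0,t]$ depends a.s.\ only on $(B_s)_{s\le t}$; see \cite{YW}. In particular, a solution that is a function of $B$ is strong.

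\begin{corollary}
Let $c\ge0$. For almost every Brownian path, the deterministic equations $(SOR)$ started from $(0,0)$ have more than one solution on every interval $[0,t]$.
\end{corollary}

\begin{proof}
The events that $K(B,\cdot)$ restricted to $[0,t]$ is a Dirac mass decrease with $t$. By scaling they all have the same probability. By Blumenthal's law it is $0$ or $1$, and Theorem~\ref{T1} excludes $1$.
\end{proof}

To prove Theorem~\ref{T1}, it is enough to show that the solution from $(0,0)$ is not a function of $B$. Indeed, for $z\in D$ and $c\ge\ccr$ the solution is strong by (b). For $z\in D$ and $c<\ccr$, it reaches $(0,0)$ in finite time. The shifted solution and the shifted noise are then jointly independent of the past. If $Z$ were a function of $B$, the shifted solution would thus be a function of the shifted noise alone. Finally, by the Yamada--Watanabe theorem \cite{YW}, pathwise uniqueness would imply strong existence.

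For $c>0$, the required statement follows from Theorem~\ref{T2}, which we prove next. The case $c=0$ is treated in the last subsection.

\subsection{The elastic and partially elastic boundaries}

\subsubsection*{Full dimension}

Fix $a,\gamma,N,m$ as in Subsection~\ref{S31}, and identify affine functions with points of $\R^2$. Let
$$\nu(B)=\E\Big[\sum_{r\ m\text{-good}}\delta_{\ell_r}\,\Big|\,B\Big].$$
This random measure has mass at most $N/\eta_m$ and is carried by a fixed compact set.

The law of $B'=B+\eps(\cdot\wedge N)$ is equivalent to Wiener measure. Given $B$, we may therefore sample $Z$ and $Z'$ independently, with laws $K(B,\cdot)$ and $K(B',\cdot)$. Since $K$ is non-anticipating, $B$ remains a Brownian motion in the filtration generated by $(B,Z,Z')$. Proposition~\ref{P1} applies, and gives
$$\sup_{0<\eps\le1}\E\iint\big(|\ell-\ell'|+\eps\big)^{-a}\,\nu(B)(\de\ell)\,\nu(B')(\de\ell')<\infty .$$

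By the Cameron--Martin theorem, $F(B')\to F(B)$ in $L^1$ as $\eps\to0$, for every bounded measurable $F$. So $\E[\nu(B)\otimes\nu(B')]$ converges to $\E[\nu(B)\otimes\nu(B)]$ on products of continuous functions, hence weakly. By lower semicontinuity,
$$\E\iint|\ell-\ell'|^{-a}\,\nu(B)(\de\ell)\,\nu(B)(\de\ell')<\infty .$$
A measure with finite $a$-energy vanishes on sets of Hausdorff dimension less than $a$ \cite[Chapter 8]{Mattila}. Let $N,m\to\infty$, and then $a\to2$ along a sequence. We find that, almost surely, the measure $\E[\sum_r\delta_{\ell_r}\,|\,B]$, where the sum is over all bounces, vanishes on every Borel set of dimension less than $2$.

By (c) and \eqref{line}, whenever $Z_t\in D$ there is a bounce $r$ such that
$$Z_t=\Big(\int_0^tB_s\,\de s+\ell_r(t),\ B_t+\dot\ell_r(t)\Big).$$
Given $B$ and $t$, the right side is an affine bijection of $\ell_r$. The first point of Theorem~\ref{T2} follows.

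\subsubsection*{Singularity}

Fix $t>0$. By (a), $X_t>0$ almost surely. Let $\check B_s=B_t-B_{t-s}$ for $s\le t$, and continue it by an independent Brownian motion. For $z=(x,v)$ with $x>0$, solve $(SOR)$ pathwise with coefficient $1/c$, forcing $\check B$ and initial state $(x,-v)$. Let $\sigma(z)$ be the time at which this solution hits $(0,0)$.

Reversing time in $(SOR)$ shows that $\sigma(Z_t)$ is the time elapsed at $t$ since the last visit of $Z$ to $(0,0)$. So $\sigma(Z_t)\le t$, with equality if $c\ge\ccr$.

Now fix $z$. If $c<\ccr$, then $1/c>\ccr$, so $\sigma(z)=\infty$ a.s. If $c\ge\ccr$, write $\sigma(z)=\zeta+j^2\sigma'$ with $\sigma'$ independent of $(\zeta,j)$. Lemma~\ref{Ldens} then gives $\Prob(\sigma(z)=t)=0$. By Fubini's theorem, the set $\{z:\sigma(z)\le t\}$ in the first case, and the set $\{z:\sigma(z)=t\}$ in the second, is a.s.\ Lebesgue-null. This set is determined by $B$ and carries $\mu_t$. Theorem~\ref{T2} is proved.

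\subsection{The totally inelastic boundary}

Let $c=0$, and suppose that $Z=\Phi(B)$ for a measurable map $\Phi$. By (a), every solution from $(0,0)$ is then the image of its noise under $\Phi$. We will build Brownian motions $B^h$ that converge to $B$ as $h\to0$, while $Z'=\Phi(B^h)$ stays away from $Z$. Take $M,\lambda,q$ from Lemma~\ref{Lunif}, and let $\tilde B$ be a Brownian motion independent of $B$.

\subsubsection*{One attempt to separate the particles}

An attempt starts at a stopping time at which $Z=Z'=(0,0)$. We count time from there, and all estimates are conditional on the past.

During a time $h\le1$, let $B^h$ follow the increments of $\tilde B$. Afterwards it follows those of $B$. Let $\sigma_0$ be the first zero of $X$ after time $h$, and $\xi_0=Z'_{\sigma_0}$. Suppose that at time $\sigma_n$ one particle is at $(0,0)$ and the other at $\xi_n$. Let $\sigma_{n+1}$ be the next time the latter hits the wall, and $\xi_{n+1}$ the state of the former at that time. If $\xi_n=(0,0)$, we keep both sequences constant from then on. Thus $(\xi_n)$ is a Markov chain with kernel $Q$.

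Put $R_n=f(\xi_n)$ and $n_*=\inf\{n:R_n>1\}$. The attempt \emph{succeeds} if $n_*<\infty$. Let $p$ be the probability of success.

The states $Z_h$ and $Z'_h$ are independent, with the same absolutely continuous law. So with a positive probability, independent of $h$, we have $X'_h>X_h$ and $V'_h>V_h$. On this event both particles move freely until $\sigma_0$, and $\xi_0\in D$. Scaling and \eqref{zq} then give
\begin{equation}\label{start}
\E\big[(R_0\wedge M)^{4q}\big]\ge h^q/C,\qquad\E[\sigma_0^q]\le Ch^q .
\end{equation}

Let $Y_n=(R_{n\wedge n_*}\wedge M)^{4q}$. By Lemma~\ref{Lunif}, this bounded process satisfies $\E[Y_{n+1}\,|\,\F_{\sigma_n}]\ge\lambda Y_n$ on $\{n<n_*\}$. Hence $\sum_{n<n_*}R_n^{4q}$ is integrable, and $Y_n\to0$ on $\{n_*=\infty\}$. It follows that
$$\E Y_0+(\lambda-1)\,\E\sum_{n<n_*}R_n^{4q}\le M^{4q}p .$$
Let $\sigma=\lim_n\sigma_{n\wedge n_*}$ be the duration of the attempt. Using \eqref{start}, the second bound of Lemma~\ref{Lunif} and the subadditivity of $t\mapsto t^q$, we obtain
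\begin{equation}\label{attempt}
p\ge h^q/C,\qquad\E[\sigma^q]\le Ch^q+C\,\E\sum_{n<n_*}R_n^{4q}\le Cp .
\end{equation}
In particular $\sigma<\infty$. If the attempt fails, then $X_\sigma=X'_\sigma=0$ by continuity. As $c=0$, both particles are then at $(0,0)$, and a new attempt can start.

\subsubsection*{The contradiction}

Start at time $0$, and repeat the attempts until the first success, which occurs at a time $T_h$. After that time, let $B^h$ follow the increments of $B$. The construction is consistent because $\Phi$ is non-anticipating. It gives
$$B^h_t=\int_0^t\un_{E^c}\,\de B+\int_0^t\un_E\,\de\tilde B$$
for a predictable set of times $E$, so $B^h$ is a Brownian motion.

By \eqref{attempt}, the mean number of attempts is at most $Ch^{-q}$. Each adds $h$ to the measure of $E$, so Doob's inequality gives
$$\E\sup_t|B^h_t-B_t|^2\le Ch^{1-q}\longrightarrow0 .$$
Summing the second bound of \eqref{attempt} over the attempts, exactly one of which succeeds, gives $\E[T_h^q]\le C$. So there is a $t_1$, independent of $h$, with $\Prob(T_h\le t_1)\ge1/2$. At time $T_h$, the function $f$ vanishes at one particle and exceeds $1$ at the other. Therefore
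\begin{equation}\label{far}
\Prob\Big(\sup_{t\le t_1}|f(Z_t)-f(Z'_t)|>1\Big)\ge\frac12\qquad\text{for all }h\le1 .
\end{equation}

On the other hand, the continuous path $(f(Z_t))_{t\le t_1}$ is a measurable function of $B$, and $(f(Z'_t))_{t\le t_1}$ is the same function of $B^h$. By Lusin's theorem, this function is continuous on compact sets of Wiener measure arbitrarily close to $1$. Both $B$ and $B^h$ have Wiener measure as their law, and $B^h\to B$ in probability. So the left side of \eqref{far} tends to $0$ with $h$. This contradiction proves Theorem~\ref{T1}.

\end{document}
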